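\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,tcolorbox}
\newcommand{\dlog}{{\rm d}\log}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sym}{\mathcal{S}}
\title{Schubert analysis to all loops: the first two entries of the symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landau-based Schubert analysis predicts the symbol letters of Feynman integrals from configurations of lines in momentum twistor space. We prove this prediction for the first two entries of the symbol at every loop order. For any planar integral with massless propagators, with any number of massless or massive legs and at any order in dimensional regularization, these entries are those of products of logarithms and of one-loop box and triangle functions. Every second entry is therefore a product of Mandelstam invariants and cross-ratios on solutions of one-loop Schubert problems. For dual conformal invariant quantities this establishes the first-two-entries conjecture of He, Li and Yang. The proof uses a parametric representation that is both multilinear and conformally covariant, and a classification of the faces of its Newton polytope up to dimension three. For six massless particles the allowed space has dimension $62$, which is already attained at two loops.
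\end{abstract}

\section{Introduction}

Much of what is known about multi-loop amplitudes has been found through the symbol~\cite{GSVV}. Once its letters and a few rules on their positions are given, amplitudes in planar ${\cal N}=4$ super-Yang-Mills theory (SYM) can be bootstrapped to high orders~\cite{bootstrap}. Many of these inputs are extrapolated from low loop orders, and one would like to derive them from Feynman integrals.

Schubert analysis~\cite{Yang} proposes letters as cross-ratios of points on intersecting lines in momentum twistor space~\cite{Hodges}. He, Jiang, Liu and Yang~\cite{HJLY} related these configurations to Landau diagrams and recovered the two-loop alphabets of MHV amplitudes and of the four-point MHV form factor. That the cross-ratios exhaust the letters of an integral remained a conjecture. Positivity and cluster factorization of Landau discriminants have since been proved for classes of diagrams at any loop order~\cite{HMPS}, but these results concern singular loci and not the symbol itself. The symbols of the general planar two-loop dual conformal integrals were obtained in~\cite{SWZ}. Other methods constrain or construct the symbol of one given integral from its Landau singularities~\cite{genealogy,direct}.

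A second conjecture concerns positions in the symbol. First entries are Mandelstam invariants~\cite{GMSV}. He, Li and Yang~\cite{HLY} proposed that, at all loops and multiplicities, the first \emph{two} entries of finite integrals and amplitudes in SYM come from one-loop boxes. For six and seven particles this follows if one assumes the cluster alphabet. Beyond that it has been checked in examples, including a two-loop family in dimensional regularization~\cite{fourmass}.

In this paper we prove the Schubert prediction for the first two entries, and with it the conjecture of~\cite{HLY}. The result holds for all planar integrals with massless propagators. It assumes no alphabet, no dual conformal invariance (DCI) and no finiteness. It also shows that letters built from two different Schubert problems cannot occur before the third entry. We do not prove the Schubert prediction for the third or later entries.

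Our starting point is Brown's observation that the low-weight part of a Feynman integral comes from low-dimensional boundary strata~\cite{Brown}. His small graphs principle requires generic kinematics, which excludes massless legs, and it does not identify the functions. We apply the weight argument to a discontinuity of the integral. A new parametrization then lets us list all the relevant strata, massless legs included. They turn out to be one-loop box configurations.

\subsection{A short review: planar integrals, box configurations and weights}

\paragraph{Planar integrals}
In dual coordinates, with loop points $y_1,\dots,y_L$ and external points $x_1,\dots,x_n$, consider
\begin{equation}\label{J}
J=\int\prod_{a}\frac{{\rm d}^Dy_a}{\pi^{D/2}}\ \prod_{a<a'}\frac{1}{[(y_a-y_{a'})^2]^{\nu_{aa'}}}\ \prod_{a,j}\frac1{[(y_a-x_j)^2]^{\nu_{aj}}}\,.
\end{equation}
As usual $J$ is defined by its parametric representation, as a meromorphic function of $D$ and the indices~\cite{BBKP}. We take integer indices and expand in $\epsilon$ at $D=4-2\epsilon$. Analytic regulators proportional to $\epsilon$ may be added. Since indices may be zero or negative, every planar integral with massless propagators is a combination of these after tensor reduction.

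Put $s_{jk}=(x_j-x_k)^2$. Any subset of the legs may be massless, $s_{j,j+1}=0$, and we call such pairs \emph{null}. The remaining invariants are denoted by $s_e,s_f,\dots$, and we assume there is at least one. We add a point $x_0$ at infinity, with $s_{0j}=1$. It belongs to no null pair.

Let $\T$ be the complex torus on which the $s_e$ are independent, and $\K$ the space of four-dimensional kinematics. For $n\le4$ we take $\K=\T$. For $n\geq5$ the coordinates on $\K$ are momentum twistors. Each $x_j$, including $x_0$, is a line $X_j$ spanned by two twistors, the two lines of a null pair share a twistor, and
\begin{equation}
s_{jk}=\frac{\langle X_jX_k\rangle}{\langle X_0X_j\rangle\langle X_0X_k\rangle}\,.
\end{equation}

\paragraph{Box configurations}
Two kinds of quadruples $i,j,k,l\in\{0,\dots,n\}$ will appear. A \emph{massive box} $Q$ contains no null pair. For it we define
\begin{equation}
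u_Q=\frac{s_{ij}s_{kl}}{s_{ik}s_{jl}}=z\bar z,\qquad v_Q=\frac{s_{il}s_{jk}}{s_{ik}s_{jl}}=(1-z)(1-\bar z),\qquad \Delta_Q=s_{ik}s_{jl}\,(z-\bar z).
\end{equation}
Four general lines have two transversals. The cross-ratios of the four intersection points are $z,1-z$ on one transversal and $\bar z,1-\bar z$ on the other~\cite{Yang}.

A \emph{degenerate box} $C=\{i,j\}\times\{k,l\}$ has $ik,il,jk,jl$ non-null and at least one of $ij,kl$ null. For it we define
\begin{equation}
u_C=\frac{s_{ik}s_{jl}}{s_{il}s_{jk}},\qquad m_C=s_{il}s_{jk}-s_{ik}s_{jl}\,.
\end{equation}
If $X_i$ meets $X_j$, one transversal lies in their common plane, and $u_C,1-u_C$ are the cross-ratios on it. We write $e\in C$ if $s_e$ occurs in $m_C$, and $e\in Q$ if both points of $e$ lie in $Q$.

Let $\B$ be the span of the weight-two symbols
\begin{equation}\label{B}
s_e\otimes s_f+s_f\otimes s_e,\qquad u_C\otimes(1-u_C),\qquad v_Q\otimes\frac z{\bar z}+u_Q\otimes\frac{1-\bar z}{1-z}\,.
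\end{equation}
The last is the four-mass box, or the three-mass triangle if $0\in Q$.

\paragraph{Symbols and weights}
We use weights and symbols in their Hodge-theoretic sense~\cite{Brown}, so transcendental weight $w$ means Hodge weight $2w$. Consider an admissible variation of mixed Hodge structure with non-negative weights, whose graded pieces all have type $(p,p)$. These pieces are constant on a finite cover of the base. The extensions between neighbouring pieces define maps
\begin{equation}
\kappa:\ \gr_{2p}\to\gr_{2p-2}\otimes\Lambda ,
\end{equation}
where $\Lambda$ is the multiplicative group of algebraic functions modulo constants, tensored with $\Q$. We use three standard facts.
\begin{itemize}
\item The letters in $\kappa$ have no zeros or poles on the cover.
\item The tensors obtained by iterating $\kappa$ are integrable.
\item The monodromy along a loop that closes on the cover induces the map $\gr_{2p}\to\gr_{2p-2}$ obtained from $\kappa$ by replacing each letter by its winding number.
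\end{itemize}
A period $\langle\sigma,\omega\rangle$ of a variation $M$ is \emph{polylogarithmic of weight $w$} if $\omega$ and $\sigma$ descend to a subquotient of this kind with weights at most $2w$. To get its symbol, apply $\kappa$ to the top component of $\omega$ a total of $w$ times and pair the result with $\sigma|_{W_0}$. The last application gives the first entry. This is the usual symbol of length $w$, in which terms multiplied by constants such as $\pi^2$ are dropped.

\section{Schubert letters from low-dimensional Landau problems}

We first write $J$ as an Euler integral of one multilinear polynomial and classify the small faces of its Newton polytope. We then show that these faces determine the first two entries.

\subsection{A multilinear and conformally covariant parametrization}

Introduce Schwinger parameters $c_{aa'}$ and $b_{aj}$ for the edges $h$ of the dual graph in \eqref{J}. Let $b_j$ be the vector $(b_{aj})_a$. Let $A$ be the symmetric matrix with off-diagonal entries $-c_{aa'}$ and with diagonal fixed by $A\mathbf1=\sum_{j\ge1}b_j$. Gaussian integration gives
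\begin{equation}\label{standard}
J\prod_h\Gamma(\nu_h)=\int\dlog c\,\dlog b\ c^\nu b^\nu(\det A)^{-D/2}\exp\Big(-\!\!\sum_{1\le j<k}s_{jk}\,b_j^TA^{-1}b_k\Big).
\end{equation}
For $s_e>0$ this converges when $2\nu/D$ lies inside the Newton polytope of the sum of the two Symanzik polynomials. One vertex of that polytope is $\prod_ab_{a1}$. Near it we have
\begin{equation}\label{conf}
\nu_{a0}:=D-\sum_{h\ni a}\nu_h>0\quad\text{for all }a ,
\end{equation}
and we work in this range for the moment.

Now add a positive vector $b_0$ with indices $\nu_{a0}$, and let the diagonal of $A$ be free, subject to $A$ being positive definite. By \eqref{conf}, the measure
\begin{equation}\label{measure}
\dlog c\,\dlog b\prod_a{\rm d}A_{aa}\ c^\nu b^\nu(\det A)^{-D/2-1}\exp\Big(-\!\!\sum_{0\le j<k}s_{jk}\,b_j^TA^{-1}b_k\Big)
\end{equation}
is invariant under $(A,b)\to(\phi A\phi,\phi b)$ for positive diagonal matrices $\phi$. We fix this freedom by $A\mathbf1=\bar b$, with either $\bar b=\sum_{j\ge1}b_j$ or $\bar b=b_0$. The matrix $A^{-1}$ has positive entries, so each orbit meets either slice exactly once, at $\phi\mathbf1=A^{-1}\bar b$. The Faddeev--Popov determinant is $\det A$.

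In the first gauge the terms with $j=0$ in the exponent add up to $\sum_ab_{a0}$. We recover \eqref{standard} times $\prod_a\Gamma(\nu_{a0})$. In the second gauge, writing $t$ for all the $c$ and $b$, we get
\begin{equation}\label{rooted}
J\prod_h\Gamma(\nu_h)=\int\dlog t\ t^\nu U^{-D/2}e^{-F/U},\qquad F=\sum_{0\le j<k}s_{jk}F_{jk},
\end{equation}
where $h$ now includes the edges to $x_0$, and
\begin{equation}
U=\det A,\qquad F_{0j}=U\sum_ab_{aj},\qquad F_{jk}=\sum_{a,a'}b_{aj}b_{a'k}U_{aa'}\quad(j,k\geq1).
\end{equation}
Here $U$ is the sum over spanning trees of the complete graph on $x_0$ and the loop points. The adjugate $U_{aa'}$ of $A$ is the sum over spanning two-forests of that graph with $y_a,y_{a'}$ in the tree not containing $x_0$~\cite{Chaiken}.

This change of gauge is the Doob transform of random walk theory. Covariant parametrizations obtained loop by loop are well known~\cite{covariant}. We need \eqref{rooted} because it is also multilinear.

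As in~\cite{LP}, we integrate over the overall scale of $t$. We then introduce one more variable $t_*$ and use two beta integrals to find
\begin{equation}\label{Euler}
J=\frac{\int\dlog t\,\dlog t_*\ t^\nu t_*^{D/2}\,G^{-1}}{\Gamma\big(\frac{(L+1)D}2-\sum_h\nu_h\big)\,\Gamma(1-\frac D2)\prod_h\Gamma(\nu_h)},\qquad G=1+t_*(U+F).
\end{equation}
To justify this, first let the $\nu_{a0}$ be independent of the other exponents. The equality of \eqref{rooted} and \eqref{Euler} holds where the integral in \eqref{Euler} converges. It extends analytically to the convergence domain of \eqref{rooted}, which is open and convex.

From now on $t$ includes $t_*$, and $N$ is the number of variables. The Newton polytope $P$ of $G$ has dimension $N$. For such a polynomial with positive coefficients, $\int t^\nu G^{-k}\dlog t$ converges for ${\rm Re}\,\nu$ in the interior of $kP$. Near any other point, integration by parts writes it as a finite sum of convergent integrals of the same form, with polynomial coefficients, divided by linear forms in $\nu$~\cite{NP}. Cancelling linear factors and restricting to a subspace are linear operations on Taylor coefficients. Hence every Laurent coefficient of $J$ is a linear combination, with coefficients rational in $s$, of convergent integrals
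\begin{equation}\label{periods}
\int_{\mathbb R_+^N}\frac{t^m}{G^k}\,(\text{polynomial in }\log t)\ \dlog t,\qquad m\in\mathbb Z^N\cap{\rm int}(kP).
\end{equation}

The polynomial $G$ has three properties that we will use.

\smallskip\noindent{\bf(P1)} It has degree at most one in each variable, and each coefficient is $1$ or a single $s_e$.

\smallskip\noindent{\bf(P2)} Give the monomials of $t_*F_{jk}$ the \emph{label} $\mathbf e_j+\mathbf e_k\in\mathbb R^{n+1}$, written $jk$, and give the other monomials the label $0$. Then the label is a linear function of the exponent vector. Indeed, its $j$-th component for $j\ge1$ is the degree in $b_j$. The sum of all its components is $2(\deg_{b,c}-L\deg_{t_*})$.

\smallskip\noindent{\bf(P3)} For any four distinct points, whether or not some pairs are null,
\begin{equation}\label{Dodgson}
F_{ik}F_{jl}-F_{il}F_{jk}=U\,(\Phi_{ik|jl}-\Phi_{il|jk}).
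\end{equation}
Here $\Phi_{ik|jl}$ is a sum over forests spanning the loop points, $x_0$ and the four points. Those of the four points that differ from $x_0$ are leaves. One tree contains $i$ and $k$, another contains $j$ and $l$, and any further tree contains $x_0$.

To prove \eqref{Dodgson}, let $a_i,a_j,a_k,a_l$ be the loop points to which the leaves are attached. If none of the four points is $x_0$, the left side is a sum of $2\times2$ minors of the adjugate. By Jacobi's identity each is $U$ times the complementary minor of $A$. The all-minors matrix-tree theorem~\cite{Chaiken} writes that minor as the difference of the two forest sums. If $i=0$, the left side is $U$ times a sum of differences $U_{a_ja_l}-U_{a_ja_k}$. The forests joining all three loop points cancel, and the rest gives the right side. Identities of this type are familiar for electrical networks~\cite{KW}.

\subsection{Faces of dimension at most three}\label{sec:faces}

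At one loop, $F=\sum s_{jk}b_jb_k$ with $j,k$ running from $0$ to $n$. A massive box then gives an octahedral face of $P$, and a degenerate box gives a square face. We now show that higher loops add very little to this picture.

By (P1) the vertices of $P$ are $0/1$ vectors. A face of dimension $d$ projects isomorphically onto some $d$ of the coordinates, and this has three consequences.
\begin{itemize}
\item The face has at most $2^d$ vertices and no other lattice points. In particular, polygons are unimodular triangles or unit squares.
\item For $d=3$, five or more vertices generate the lattice of the face, because any five vertices of the cube generate $\mathbb Z^3$.
\item Let $G'$ be the part of $G$ supported on the face. Each component of $\{G'=0\}$ is dominated by a hypersurface that is linear in one variable. For $d\le3$ it is therefore rational.
\end{itemize}

Call a face \emph{rigid} if its vertices, or its distinct labels, are affinely independent. On a finite cover of $\T$, all coefficients of a rigid face can be set to $1$ by rescaling $t$ and $G'$. In the second case this uses (P2).

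A non-rigid face with $d\le3$ has an affine relation among at most five labels. The label $0$ cannot take part, since the other labels have coordinate sum $2$. The labels in the relation thus form a graph with at most five edges and no vertex of degree one. Triangles and pentagons give independent vectors. So the face contains a four-cycle of labels $ik,jk,il,jl$. There are three cases.

\paragraph{Squares}
If $d=2$, then up to a monomial $G'$ equals
\begin{equation}\label{q}
q=s_{ik}+s_{jk}x+s_{il}y+s_{jl}xy .
\end{equation}
We claim that $ij$ or $kl$ is null. Let $w$ be a weight vector selecting the face, and let $H$ be the maximal $w$-degree in $U+F$. The products $F_{ik}F_{jl}$ and $F_{il}F_{jk}$ have the same leading monomial $t^m$, of degree $2H$. Their difference has smaller degree.

The two forest sums in \eqref{Dodgson} have no monomial in common, so $U\Phi_{ik|jl}$ also has degree below $2H$. Applying \eqref{Dodgson} to another pairing gives
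\begin{equation}
F_{ij}F_{kl}=F_{ik}F_{jl}-U\Phi_{ik|jl}+U\Phi_{ij|kl}\,.
\end{equation}
Hence $t^m$ occurs in $F_{ij}F_{kl}$. If neither pair were null, $U+F$ would contain two monomials with labels $ij$ and $kl$ whose degrees add up to $2H$. Both would lie on the face, which is impossible. So $\{i,j\}\times\{k,l\}$ is a degenerate box.

\paragraph{Three-dimensional faces with distinct labels}
Suppose the labels span three dimensions, so that the label map is injective on the face. If the label $0$ occurs, it is the only one outside the four-cycle. Otherwise the labels outside the four-cycle are proportional to each other modulo its linear span.

The only pairs of such labels are $\{ij,kl\}$, $\{ip,jp\}$ and $\{kp,lp\}$, where $p$ is a fifth point. The face is therefore a pyramid over \eqref{q}, an octahedron or a triangular prism. The square faces of the pyramid and the prism are degenerate boxes, by the previous paragraph.

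\paragraph{Three-dimensional faces with repeated labels}
In the remaining case the labels are exactly the four-cycle. The kernel of the label map is one lattice direction, with monomial $\tau$. A line contains at most two $0/1$ vectors, and a non-rigid face has at least five vertices. So, in lattice coordinates,
\begin{equation}
G'=s_{ik}p_1+s_{jk}\,x\,p_2+s_{il}\,y\,p_3+s_{jl}\,xy\,p_4 ,
\end{equation}
where each $p_r$ is a power of $\tau$, possibly multiplied by $1+\tau$. Let $\beta$ count the factors $1+\tau$ in $p_1p_4$, and $\beta'$ those in $p_2p_3$. We may assume $\beta\ge\beta'$, and then $\beta\ge1$. Write
\[
\varrho=\frac{p_1p_4}{p_2p_3}=\tau^\mu(1+\tau)^{\beta-\beta'} .
\]

Choose $w$ generic among the weight vectors that select the face. Both $U$ and $\Phi_{ik|jl}-\Phi_{il|jk}$ are multilinear, and homogeneous in each $b_j$ with $j\geq1$ and overall. Their initial forms therefore have at most two terms, with ratio $\pm\tau$. If $\varrho\ne1$, the initial form of \eqref{Dodgson} reads, up to a sign and a monomial,
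\begin{equation}\label{initial}
(1+\tau)^{\beta'}(\varrho-1)=(1+\tau)^{\delta}E,\qquad\delta\in\{0,1\},\quad E\in\{1,\,1+\tau,\,1-\tau\}.
\end{equation}
The factor $(1+\tau)^\delta$ comes from $U$.

If $\beta>\beta'$, then $\varrho-1$ does not vanish at $\tau=\pm1$. By \eqref{initial} it is a monomial up to sign. This forces $\varrho=1+\tau$ or $\varrho=1+1/\tau$.

If $\beta=\beta'$ and $\mu\ne0$, then $E=1-\tau$ and $\delta=1$. The initial form of $U$ is then an edge of the spanning-tree polytope, so $\tau$ is the exchange of a single edge of the graph~\cite{GGMS}. The two terms of $E$ have opposite signs. They are thus a forest of type $ik|jl$ and one of type $il|jk$, differing by this exchange. But after one edge of the first forest is deleted, $i$ is still joined to $k$ or $j$ is still joined to $l$. So this case cannot occur.

After inverting $\tau$ if necessary, $\varrho$ is $1$ or $1+\tau$. In particular $\varrho(0)=1$, so we can redefine $x$ and $y$ to make every $p_r$ equal to $1$ or $1+\tau$. The terms without $\tau$ form a square face \eqref{q}. Altogether we have shown the following.

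\begin{tcolorbox}
{\bf Faces.} At any loop order, a non-rigid face of $P$ of dimension at most three has one of these forms, up to a monomial.
\begin{enumerate}
\item The square $q$ of a degenerate box.
\item $q+\tau q'$, where $q'$ is a single term, or the sum of two adjacent, three or all four terms of $q$, or $s_{ip}+s_{jp}x$. In the last case $\{i,j\}\times\{k,p\}$ and $\{i,j\}\times\{l,p\}$ are also degenerate boxes.
\item The octahedron $\sum s_{jk}\alpha_j\alpha_k$ of a massive box, in homogeneous coordinates $\alpha$.
\end{enumerate}
\end{tcolorbox}

\subsection{The low-weight part of the integral and the first entries}

Let $Y$ be a smooth projective toric variety whose fan refines the normal fan of $P$. Let $B$ be its boundary and $Y_{\ge0}$ the closure of $\mathbb R_+^N$. Let $V$ be the closure of $\{G=0\}$. On a torus orbit $O$, the hypersurface $V$ is given by $G_O=0$, where $G_O$ is the part of $G$ on a face of dimension at most $\dim O$.

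The Landau equations on $O$ are $G_O={\rm d}G_O=0$. Let $V^\circ$ be the open subset of $V$ left after removing all their solutions. For every $s$, it is smooth and transverse to $B$.

Let $\mathcal L$ be the unipotent variation on the torus whose periods are the polynomials in $\log t$ up to some fixed degree. Its graded pieces are sums of $\Q(-\ell)$ with $\ell\ge0$. With $\jmath$ the inclusion of the complement of $B$, put
\begin{equation}
M=H^N(Y\setminus V,\jmath_!\mathcal L),\qquad R=H^{N-1}(V^\circ,\jmath_!\mathcal L).
\end{equation}
These are admissible variations on a Zariski open subset of $\K$.

For positive $s$, the set $Y_{\ge0}$ avoids $V$. With the real branch of the logarithms it defines a functional $\sigma$ on $M$. The rational forms in \eqref{periods} have no poles on $B$. So every Laurent coefficient of $J$ is a period $\langle\sigma,\omega\rangle$ of $M$.

\paragraph{Reduction to small strata}
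Let $\mathcal X$ be $Y\setminus V$ or $V^\circ$. Its \emph{strata} are its intersections $S$ with closures of orbits. They are smooth. The object $\mathcal M=\jmath_!\mathcal L[\dim\mathcal X]$ is a mixed Hodge module~\cite{Saito}. It is an iterated extension of modules $\Q_S[d](-\ell)$ with $d=\dim S$, and these are pure of weight $d+2\ell$. Thus $W_k\mathcal M$ involves only those with $d+2\ell\le k$. Direct images do not lower weights, so $H^0(\mathcal X,\mathcal M/W_k\mathcal M)$ has weights above $k$. Therefore
\begin{equation}\label{onto}
W_kH^0(\mathcal X,W_k\mathcal M)\to W_kH^0(\mathcal X,\mathcal M)\quad\text{is onto.}
\end{equation}

It follows that \emph{all graded pieces of $W_4M$ have type $(p,p)$}. To see this, take $S=\bar O\setminus V$ with $d\le4$, and use the exact sequence
\[
H^d(\bar O)\to H^d(S)\to H_{d-1}(\bar O\cap V)(-d).
\]
The first term has Tate type. The last has weights at least $d+1$, so it matters only for $d\le3$. In that range $\bar O\cap V$ consists of points, rational curves or rational surfaces. Its contribution in weights at most four therefore has Tate type.

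Every flat section $\xi$ of $\gr_4M$ on a finite cover thus has a symbol
\begin{equation}
\Sym(\xi)=\langle\sigma,\kappa\kappa\,\xi\rangle\in\Lambda\otimes\Lambda .
\end{equation}
The first two entries of any polylogarithmic period of $M$ are combinations of such symbols, since a class in $\gr_4$ of a subquotient lifts to $\gr_4M$. We must show that $\Sym(\xi)\in\B$.

By \eqref{onto}, $W_0M$ is spanned by the fixed points of $Y$. On each of them $\sigma$ is just an orientation sign. So $\Sym(\xi)$ does not depend on the positive point of $\K$ at which $\sigma$ is defined.

\paragraph{The weight-two skeleton}
Let $M_{\rm sk}$ and $R_{\rm sk}$ be $H^0(\mathcal X,W_2\mathcal M)$ for $\mathcal X=Y\setminus V$ and $\mathcal X=V^\circ$. They involve only strata of dimension at most two, hence only faces of dimension at most three. Put
\begin{equation}
\T^\circ=\T\setminus\Big\{\prod_Cm_C\prod_Q\Delta_Q^2=0\Big\}.
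\end{equation}
We claim that both are variations on the whole of $\T^\circ$, compatible with restriction to $\K$. This matters because $\K$ may lie inside a Landau locus of $\T$.

The strata are smooth over $\T$. By Poincar\'e duality and proper base change, it suffices to show that their cohomology with compact support is locally constant on $\T^\circ$. This can be checked orbit by orbit.

Call a family \emph{elementary} if it is built by products, disjoint unions and complements from points, tori, and projective lines with disjoint sections removed. Its cohomology with compact support is locally constant, with unipotent monodromy. We go through the faces.
\begin{itemize}
\item Edges, triangles and squares give elementary families. For a non-rigid square, $\{q=0\}$ is $\mathbb P^1$ minus four points, which are distinct when $m_C\ne0$. A rigid square factorizes into two binomials.
\item A rigid three-dimensional face gives a family that is trivial on a finite cover.
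\item For $q+\tau q'$, the zero set is the disjoint union of $\{qq'\ne0\}$ and $\{q=q'=0\}\times\mathbb C^*$. For a prism, the curves $q=0$ and $q'=0$ meet transversally in one point. For $q'=q$, the singular locus $\{q=0,\ \tau=-1\}$ is removed. In all other cases the curves are disjoint on $\T^\circ$. These families are elementary.
\item The octahedron is also linear in one variable, with $q$ replaced by a conic through the three coordinate points and $q'$ by a line. They meet in two points of the torus, with discriminant $\Delta_Q^2$. The only monodromy on graded pieces exchanges these points.
\end{itemize}
This proves the claim.

Every component of a curve stratum is $\mathbb P^1$ or $\mathbb C$, so it has $H^1=0$. Point strata and components of curve strata are not permuted by monodromy. For either skeleton, $\gr_0$ therefore has trivial monodromy, $\gr_1=0$, and
\begin{equation}\label{gr2}
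\gr_2=\ker\Big(\bigoplus_{\text{surfaces}}W_2H^2(S)\ \oplus\bigoplus_{\text{points}}\Q(-1)^{\oplus}\longrightarrow\bigoplus_{\text{curves}}H^2\Big),
\end{equation}
where the Tate summands come from the first power of the logarithms. This has type $(1,1)$ because the surfaces are rational.

\paragraph{First entries}
For $M_{\rm sk}$, each $W_2H^2(S)$ is a quotient of $H^2(\bar O)$, so $\gr_2$ has trivial monodromy. For $\eta\in\gr_2M_{\rm sk}$, the letter $\langle\sigma,\kappa\eta\rangle$ is then a unit on $\T^\circ$. It is a product of powers of the $s_e$, the $m_C$ and the $\Delta_Q^2$.

Each divisor $m_C=0$ or $\Delta_Q^2=0$ passes through the positive orthant of $\T$. The cycle $\sigma$ exists on a full neighbourhood of that orthant, so it has no monodromy around these divisors. The corresponding exponents must vanish. With \eqref{onto} we recover the first-entry condition,
\begin{equation}\label{first}
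\Sym(\xi)=\sum_es_e\otimes g_e,\qquad g_e\in\Lambda .
\end{equation}

\subsection{Discontinuities and the second entries}

\paragraph{Real Landau points}
Call a real point $s$ \emph{bad} if $Y_{\ge0}$ meets $V\setminus V^\circ$. Let $\Sigma$ be a real semialgebraic manifold mapping to the real points of $\T$. Suppose it has, at each point, a tangent vector along which all $s_e$ increase. Then \emph{the bad points are nowhere dense in $\Sigma$}.

If they were not, the Landau equations would have a smooth positive solution on some orbit, over an open subset of $\Sigma$. Differentiating $G_O=0$ along this solution gives
\[
\sum_e\frac{\partial G_O}{\partial s_e}\,{\rm d}s_e=0\quad\text{on }\Sigma .
\]
The coefficients are non-negative. They are not all zero, since otherwise $G_O$ would be positive. This contradicts the assumption on $\Sigma$.

At a real point that is not bad, $V_+=V\cap Y_{\ge0}$ is a compact manifold with corners in $V^\circ$. We orient it as the boundary of $\{G>0\}$. It defines a functional on $R$ and on $R_{\rm sk}$.

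Suppose $s_e<0$ and all other invariants are positive. The corners of $V_+$ then lie exactly over the edges of $P$ that have one endpoint, but not both, with label $e$. The restriction of $V_+$ to $W_0$ is thus the same throughout this orthant. We call it $\zeta_e$.

\paragraph{The discontinuity in $s_e$}
By property (K1) of the appendix, $\K$ has a real point where $s_e=0$, ${\rm d}s_e\ne0$ and all other $s_f$ are positive. (For $n\le4$ this point lies in the closure of $\T$.) Near it there is a real vector field along which all invariants increase. It is a dilatation plus a small multiple of a vector that increases $s_e$.

Choose nearby generic real points with $s_e>0$ and $s_e<0$, the second not bad. Join them by a real path. Push the interior of the path in the two imaginary directions given by this vector field. All ${\rm Im}\,s_f$ are positive on one arc and negative on the other. So $V$ avoids $Y_{\ge0}$ on both arcs, and this persists under small perturbations of them.

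At the endpoint, the two continuations of $\sigma$ are $Y_{\ge0}$ pushed to opposite sides of $V$. Their difference is the tube around $V_+$. The two arcs form a loop $\gamma$ that winds once around $s_e=0$ and around no other $s_f=0$. We have shown that
\begin{equation}\label{variation}
(\gamma-1)\sigma=\pm V_+\circ{\rm Res},\qquad{\rm Res}:M\to R(-1),
\end{equation}
where the residue map is a morphism of variations.

Choose $p$ such that $\gamma^p$ closes on the finite cover, and consider the functional $(\gamma^p-1)\sigma$. It vanishes on $W_0M$. By \eqref{first} and the description of monodromy by winding numbers, its value on $\kappa\xi$ is $g_e^{\pm p}$.

By \eqref{variation}, the same functional is the sum of $p$ monodromy images of $V_+\circ{\rm Res}$. Each of them induces $\zeta_e$ on $W_0R$. Using \eqref{onto}, lift ${\rm Res}\,\xi\in\gr_2R$ to a class $\eta\in\gr_2R_{\rm sk}$. Then
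\begin{equation}\label{ge}
g_e=\langle\zeta_e,\kappa\eta\rangle^{\pm1}.
\end{equation}
Second entries are thus letters of the skeleton $R_{\rm sk}$, which lives on $\T^\circ$. Its $\gr_2$ has finite monodromy there. We split $\eta$ into an invariant part and a part in the invariant-free complement.

\paragraph{Rational letters}
For the invariant part, \eqref{ge} is a product of powers of the $s_f$, $m_C$ and $\Delta_Q^2$. We claim that $m_C$ can occur only if $e\in C$, and $\Delta_Q^2$ only if $e\in Q$.

Suppose $e$ is not one of these pairs. Then the divisor has smooth real points in the orthant where only $s_e$ is negative, and its gradient there has components of both signs. This is clear for $m_C$. The polynomial $\Delta_Q^2$ is the K\"all\'en function of three monomials $r_1,r_2,r_3$. On $\sqrt{r_1}=\sqrt{r_2}+\sqrt{r_3}$ it increases with $r_1$ and decreases with $r_2$.

The divisor therefore has tangent vectors along which all invariants increase. So a generic real point of it in this orthant is not bad. The cycle $V_+$ extends to a complex neighbourhood of that point, and has no monodromy around the divisor. Since it induces $\zeta_e$, the letter \eqref{ge} has order zero on the divisor.

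\paragraph{Algebraic letters}
By \eqref{gr2}, the remaining part of $\eta$ is a sum of classes on single surfaces $S$. Each of these surfaces lies over a rigid three-dimensional face or over an octahedron. The $H^2$ of the boundary curves has trivial monodromy, so these classes restrict to zero there. They therefore lift to $\gr_2H^2(S,S\cap B)$. This relative cohomology maps to $R_{\rm sk}$, and we may compute the letters in it.

For a rigid face the variation is constant on a finite cover, so the letters are trivial.

For an octahedron, rescaling the $\alpha_j$ shows that the variation is pulled back from the $(u_Q,v_Q)$ plane with $u_Qv_Q\Delta_Q=0$ removed. The class is odd under $z\leftrightarrow\bar z$. Its letters are thus odd monomials in $z,\bar z,1-z,1-\bar z,z-\bar z$. These are generated by $z/\bar z$ and $(1-z)/(1-\bar z)$. Moreover, $\zeta_e$ vanishes on the corners of $S$ unless $e\in Q$.

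\subsection{From letters to box functions}

Collecting the results so far,
\begin{equation}\label{collected}
\Sym(\xi)=\Sym_0+\sum_C\mu_C\otimes m_C+\sum_Q\Big(\mu_Q\otimes\Delta_Q^2+\mu_Q'\otimes\frac z{\bar z}+\mu''_Q\otimes\frac{1-z}{1-\bar z}\Big).
\end{equation}
Here $\Sym_0$ involves only the $s_e$. Each $\mu$ is a monomial, with rational exponents, in the invariants of its own box.

Integrability says that the associated two-form vanishes on $\K$. By property (K3) of the appendix, the square roots $\Delta_Q$ are independent. So the rational part and the part odd in each $\Delta_Q$ vanish separately.

In the rational part, take residues on the divisors given by (K3). They show that $\mu_C$ is a power of $u_C$ and that $\mu_Q=1$. Subtracting multiples of $u_C\otimes(1-u_C)$ leaves an integrable tensor in the $s_e$ alone. By (K2) it is symmetric.

In the odd part, the $\dlog$ forms of the two odd letters span the same space as ${\rm d}z$ and ${\rm d}\bar z$. By Cartan's lemma, $\dlog\mu_Q'$ and $\dlog\mu_Q''$ lie in this span. The invariants of $Q$ are algebraically independent, so $\mu'_Q$ and $\mu''_Q$ are monomials in $u_Q,v_Q$. With $\theta=\dlog z$ and $\vartheta=\dlog(1-z)$, the four possible tensors give the two-forms
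\begin{gather*}
u_Q\otimes\frac z{\bar z}\ \mapsto\ -2\,\theta\wedge\bar\theta,\qquad v_Q\otimes\frac{1-z}{1-\bar z}\ \mapsto\ -2\,\vartheta\wedge\bar\vartheta,\\
v_Q\otimes\frac z{\bar z}\ \text{ and }\ u_Q\otimes\frac{1-z}{1-\bar z}\ \mapsto\ -\theta\wedge\bar\vartheta-\vartheta\wedge\bar\theta .
\end{gather*}
These three forms are linearly independent over the constants. The only integrable combination is the box symbol in \eqref{B}. This completes the proof of our main result.

\begin{tcolorbox}
{\bf Theorem.} For every loop order, multiplicity and choice of massless legs, all classes $\xi\in\gr_4M$ have $\Sym(\xi)\in\B$.

Hence, if a linear combination of Laurent coefficients of planar integrals \eqref{J}, with algebraic coefficients, is polylogarithmic of weight $w\ge2$, then its symbol lies in
\[
\B\otimes\Lambda^{\otimes(w-2)} .
\]
Its second entries are products of the $s_e$ and of Schubert cross-ratios of one-loop boxes.
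\end{tcolorbox}

The first statement needs no assumption on the integral. For integrals involving elliptic curves or Calabi--Yau varieties, it says that the part of the coaction of transcendental weight at most two is still polylogarithmic, with symbols in $\B$.

\section{Applications to planar amplitudes}

A planar amplitude with massless internal lines is a linear combination of integrals \eqref{J}, so the theorem applies to it directly. It also applies to polynomials in Laurent coefficients, such as remainder and ratio functions. Indeed, the first two entries of a shuffle product are those of one factor, or a symmetrized pair of first entries. In this section all $n\ge5$ legs are massless.

\subsection{Dual conformal invariant quantities in ${\cal N}=4$ SYM}

By (K2) and (K3), the symbols \eqref{B} are linearly independent, with one for each unordered pair $e,f$ and one for each box. The boxes containing $x_0$ come with their own divisors or square roots, and these depend on $X_0$. They cannot occur in a DCI symbol. For the same reason, the products of logarithms must be built from cross-ratios.

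To count the remaining degenerate boxes, choose a null pair in $n$ ways and two further points in $\binom{n-4}2$ ways. The $n(n-5)/2$ boxes with two null pairs are counted twice, which leaves $n(n-5)^2/2$. There are $n(n-5)(n-6)(n-7)/24$ massive boxes. Adding the two numbers gives the following.

\begin{tcolorbox}
At any loop order, the first two entries of a polylogarithmic DCI integral or amplitude are spanned by products of logarithms of cross-ratios and by
\[
\frac{n(n-5)(n^2-n-18)}{24}
\]
dilogarithmic functions from two-mass-easy, three-mass and four-mass boxes.
\end{tcolorbox}

These are the dilogarithms listed in~\cite{HLY}, where it is also shown that each can be chosen to satisfy the Steinmann relations. For a quantity that obeys those relations, only the products of logarithms are restricted further. This gives the conjectured list of~\cite{HLY}.

In twistor variables, the second entries are built from
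\begin{equation}
\langle i{-}1\,i\,j{-}1\,j\rangle,\qquad\langle i(i{-}1\,i{+}1)(j{-}1\,j)(k{-}1\,k)\rangle,\qquad\frac z{\bar z},\qquad\frac{1-z}{1-\bar z}\,.
\end{equation}
The second expression factorizes into two four-brackets when $k=j+1$.

This fixes where the configurations of~\cite{HJLY} can act. Combining several boxes into $A_1$ or $A_3$ configurations produces five-point Gram determinants, parity-odd letters such as $y_u$, and letters with two different square roots. At no loop order can these add a new letter in the second entry. The bound on the position is sharp, since such letters occur in the third entry of the two-loop double box~\cite{Morales}.

\subsection{Amplitudes without dual conformal invariance}

For planar Yang--Mills amplitudes, or for individual integrals in dimensional regularization, the boxes containing $x_0$ also contribute. There are $n(n-4)$ degenerate ones, giving ${\rm Li}_2(1-s_{ik}/s_{i+1,k})$. There are $n(n-4)(n-5)/6$ massive ones, giving three-mass triangles. With $r=n(n-3)/2$ invariants,
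\begin{equation}
\dim\B=\frac{r(r+1)}2+\frac{n(n-5)(n^2-n-18)}{24}+n(n-4)+\frac{n(n-4)(n-5)}6\,.
\end{equation}
This equals $20$, $62$ and $147$ for $n=5$, $6$ and $7$.

Table I of~\cite{hexagon} reports exactly $62$ independent weight-two symbols for the planar two-loop six-particle function space. Our bound is therefore attained at two loops. No higher loop order and no higher order in $\epsilon$ can enlarge this space.

\section{Conclusion and Discussions}

We have proved that one-loop Schubert problems account for the first two entries of every planar integral with massless propagators. The loop order drops out for two reasons. The second entries see only faces of the Newton polytope of dimension at most three. In the covariant parametrization, the only Landau loci of these faces are those of one-loop boxes. The algebraic letters come from the octahedral faces, which carry the square root of the corresponding Schubert problem.

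The full conjecture of~\cite{HJLY} remains open from the third entry on. The same weight argument leads there to faces of dimension at most five. At one loop these include the hexagon, so one expects $A_3$ configurations to appear at this stage. Classifying those faces would require a stronger use of \eqref{Dodgson}, since more labels can repeat.

Our proof also leaves some other cases untouched. Internal masses destroy multilinearity. Diagrams that are non-planar in momentum space, including some needed for form factors, have no dual coordinates. Finally, we have worked at the level of symbols, and terms multiplied by transcendental constants are not constrained.

\appendix
\section{Three properties of four-dimensional kinematics}

We used the following facts about $\K$.
\begin{itemize}
\item[(K1)] For each $e$ there is a real point with $s_e=0$, ${\rm d}s_e\ne0$ and $s_f>0$ for all $f\ne e$.
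\item[(K2)] The two-forms $\dlog s_e\wedge\dlog s_f$, one for each unordered pair of distinct $e,f$, are linearly independent.
\item[(K3)] Each $m_C$, and each $\Delta_Q^2$, vanishes to first order on an irreducible divisor on which the others and the $s_e$ are finite and nonzero. The only monomials in the invariants of $C$ that are constant on its divisor are powers of $u_C$. No nontrivial monomial in the invariants of $Q$ is constant on its divisor.
\end{itemize}
For $n\le4$ the invariants are independent and all three are immediate. So let $n\geq5$. Number the twistors of $X_1,\dots,X_n$ cyclically as $Z_1,\dots,Z_K$, and put $X_0=(Z_{K+1}Z_{K+2})$. We call $\langle X_jX_k\rangle$ a \emph{bracket} when $jk$ is not null, allowing $j=0$. Different brackets involve different sets of four twistors.

\paragraph{Proof of (K1)}
We use the NMHV polytope~\cite{Hodges}. Lift the twistors to $\mathbb C^5$ and project through a vector $Z_*$. Each bracket becomes a linear form $\langle Z_*X_jX_k\rangle$ in $Z_*$.

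Take $Z_p=(1,p,p^2,p^3,p^4)$. For $p\le K$, the determinant $\langle Z_pX_jX_k\rangle$ is sorted by an even permutation, also when one of the lines is $(Z_KZ_1)$. It is thus positive unless $Z_p$ is one of the four twistors. Let $Z_*$ be the sum of the four twistors of $e$. Then that bracket vanishes and all the others are positive. Moving $Z_*$ changes it to first order.

\paragraph{Proof of (K2)}
Now take the lifted twistors to be generic. The brackets are pairwise non-proportional linear forms in $Z_*$. We show that no three of them are linearly dependent. Double residues then show that the wedge products of their $\dlog$ forms are independent, which implies (K2).

Suppose three were dependent. A twistor occurring in two of them is annihilated by the third, so it occurs in all three. Since the brackets are distinct, some twistor occurs in only one. As we vary it, that form sweeps out the two-dimensional annihilator of its other three twistors. This annihilator must be the span of the other two forms. So the three brackets share three twistors.

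But a triple of twistors lies in at most two brackets. If the triple contains one line $X_j$, its third twistor lies on at most two lines. If it contains two lines, each can be completed to a bracket in at most one way.

\paragraph{Proof of (K3)}
The numerator of $\Delta_Q^2$ is the standard irreducible discriminant of four lines. It involves exactly their eight twistors.

For a degenerate box with null pair $(Z_{p-1}Z_p),(Z_pZ_{p+1})$, the numerator of $m_C$ is, up to sign,
\[
\langle p\,(p{-}1\,p{+}1)\,X_kX_l\rangle .
\]
If $X_k$ and $X_l$ share no twistor, this is the irreducible condition that three lines become concurrent when projected from $Z_p$. It involves seven twistors and determines $C$.

If they share $Z_{p'}$, it equals $\pm\langle p{-}1\,p\,p{+}1\,p'\rangle\langle p\,p'{-}1\,p'\,p'{+}1\rangle$. No line $X_j$ joins $Z_{p'}$ to $Z_{p\pm1}$, because the four pairs of $C$ are non-null. So the first factor is not a bracket, and it determines $C$. This gives the required divisors.

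Finally, consider a monomial in the invariants of a box that is constant on its divisor. If the box does not contain $x_0$, the divisor does not involve $X_0$, so all factors $\langle X_0X_j\rangle$ must cancel. If it contains $x_0$, the divisor is invariant under rescaling $X_0$, so the monomial has degree zero. In either case the monomial is a power of $u_C$, or a product of powers of $u_Q$ and $v_Q$. On $\Delta_Q=0$ we have $u_Q=z^2$ and $v_Q=(1-z)^2$ with $z$ arbitrary, and these are multiplicatively independent.

\begin{thebibliography}{99}
\bibitem{GSVV} A.~B.~Goncharov, M.~Spradlin, C.~Vergu and A.~Volovich, \emph{Classical polylogarithms for amplitudes and Wilson loops}, arXiv:1006.5703.
\bibitem{bootstrap} S.~Caron-Huot et al., \emph{The Steinmann cluster bootstrap for ${\cal N}=4$ super Yang-Mills amplitudes}, arXiv:2005.06735.
\bibitem{Yang} Q.~Yang, \emph{Schubert problems, positivity and symbol letters}, arXiv:2203.16112.
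\bibitem{Hodges} A.~Hodges, \emph{Eliminating spurious poles from gauge-theoretic amplitudes}, arXiv:0905.1473.
\bibitem{HJLY} S.~He, X.~Jiang, J.~Liu and Q.~Yang, \emph{Landau-based Schubert analysis}, arXiv:2410.11423.
\bibitem{HMPS} B.~Hollering, E.~Mazzucchelli, M.~Parisi and B.~Sturmfels, \emph{Landau analysis in the Grassmannian}, arXiv:2603.25454; \emph{Positivity and cluster structures in Landau analysis}, arXiv:2603.25493.
\bibitem{SWZ} A.~Spiering, M.~Wilhelm and C.~Zhang, \emph{All planar two-loop amplitudes in maximally supersymmetric Yang-Mills theory}, arXiv:2406.15549.
\bibitem{genealogy} H.~S.~Hannesdottir, L.~Lippstreu, A.~J.~McLeod and M.~Polackova, \emph{Minimal cuts and genealogical constraints on Feynman integrals}, arXiv:2406.05943.
\bibitem{direct} C.~Larkin, A.~J.~McLeod, A.~Pokraka and L.~Ren, \emph{Direct-to-symbol integration from Landau analysis}, arXiv:2609.15952.
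\bibitem{GMSV} D.~Gaiotto, J.~Maldacena, A.~Sever and P.~Vieira, \emph{Pulling the straps of polygons}, arXiv:1102.0062.
\bibitem{HLY} S.~He, Z.~Li and Q.~Yang, \emph{Comments on all-loop constraints for scattering amplitudes and Feynman integrals}, arXiv:2108.07959.
\bibitem{fourmass} S.~He et al., \emph{A study of Feynman integrals with uniform transcendental weights and the symbology from dual conformal symmetry}, arXiv:2206.04609.
\bibitem{Brown} F.~Brown, \emph{Feynman amplitudes, coaction principle, and cosmic Galois group}, arXiv:1512.06409; \emph{Notes on motivic periods}, arXiv:1512.06410.
\bibitem{BBKP} T.~Bitoun, C.~Bogner, R.~P.~Klausen and E.~Panzer, \emph{Feynman integral relations from parametric annihilators}, arXiv:1712.09215.
\bibitem{Chaiken} S.~Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods {\bf3} (1982) 319.
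\bibitem{covariant} M.~F.~Paulos, M.~Spradlin and A.~Volovich, \emph{Mellin amplitudes for dual conformal integrals}, arXiv:1203.6362; J.~L.~Bourjaily, F.~Dulat and E.~Panzer, \emph{Manifestly dual-conformal loop integration}, arXiv:1901.02887; F.~Loebbert and S.~F.~Stawinski, \emph{Conformal four-point integrals: recursive structure, Toda equations and double copy}, arXiv:2408.15331.
\bibitem{LP} R.~N.~Lee and A.~A.~Pomeransky, \emph{Critical points and number of master integrals}, arXiv:1308.6676.
\bibitem{NP} L.~Nilsson and M.~Passare, \emph{Mellin transforms of multivariate rational functions}, arXiv:1010.5060; C.~Berkesch, J.~Forsg\aa rd and M.~Passare, \emph{Euler--Mellin integrals and $A$-hypergeometric functions}, arXiv:1103.6273.
\bibitem{KW} R.~W.~Kenyon and D.~B.~Wilson, \emph{Boundary partitions in trees and dimers}, arXiv:math/0608422.
\bibitem{GGMS} I.~M.~Gelfand, R.~M.~Goresky, R.~D.~MacPherson and V.~V.~Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. {\bf63} (1987) 301.
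\bibitem{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS {\bf26} (1990) 221.
\bibitem{Morales} R.~Morales, A.~Spiering, M.~Wilhelm, Q.~Yang and C.~Zhang, \emph{Bootstrapping elliptic Feynman integrals using Schubert analysis}, arXiv:2212.09762.
\bibitem{hexagon} J.~Henn, A.~Matija\v si\'c, J.~Miczajka, T.~Peraro, Y.~Xu and Y.~Zhang, \emph{Complete function space for planar two-loop six-particle scattering amplitudes}, arXiv:2501.01847.
\end{thebibliography}

\end{document}
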